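\documentclass{amsart}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\sfD{\mathsf{D}}
\def\op{\mathrm{op}}
\def\HH{\mathrm{H}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Modu}{\mathsf{Mod}}
\DeclareMathOperator{\Ch}{\mathsf{Ch}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\sGr}{\underline{\mathsf{Gr}}}

\title[Tilting via an exact adjunction]{Tilting in $Q$-shaped derived categories via an exact adjunction}
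\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Gratz, Holm, J{\o}rgensen, and Stevenson proved that, for shapes $Q$ coming from certain graded self-injective algebras, the $Q$-shaped derived category of any algebra $A$ is equivalent to the ordinary derived category of an algebra $\Gamma\otimes_k A$. We give a short and elementary proof.

\medskip
\noindent
The equivalence and its inverse are a tensor functor and a Hom functor, both exact, which do not depend on $A$. No compact generation theorem and no differential graded Morita theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof of the triangulated equivalence
\[
  \sfD_Q(A)\cong\sfD(\Gamma\otimes_k A)
\]
of Gratz, Holm, J{\o}rgensen, and Stevenson \cite[thm.\ A]{GHJS}. Here $\sfD_Q(A)$ is the $Q$-shaped derived category of \cite{HJ-jlms}, in which diagrams of $A$-modules indexed by a small category $Q$ take the place of complexes. The best known instance, due to Iyama, Kato, and Miyachi \cite{IKM}, describes the derived category of $N$-complexes as the derived category of a triangular matrix ring.

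We work in the setting of \cite{GHJS}, which goes back to Yamaura \cite{Yamaura}.
\begin{itemize}
\setlength\itemsep{4pt}
\item $\Lambda=\Lambda_0\oplus\cdots\oplus\Lambda_\ell$, with $\Lambda_\ell\neq0$, is a finite dimensional graded self-injective algebra over an algebraically closed field $k$, and the global dimension of $\Lambda_0$ is finite.
\item $Q$ is a skeleton of the category of indecomposable projective graded right $\Lambda$-modules. Thus $Q$-shaped diagrams of $A$-modules are graded modules over $\Lambda\otimes_kA$.
\item $\Gamma$ is the endomorphism algebra of $T=\bigoplus_{i=0}^{\ell-1}\Lambda(i)_{\leq0}$ in the stable category of graded $\Lambda$-modules.
\end{itemize}
Write $\Ch$ for the category of complexes and $\Gr$ for the category of graded modules.

\begin{ThmIntro}[=Theorem \ref{thm:tilting}]
\label{thm:A}
For every $k$-algebra $A$ there is an adjoint pair of exact functors
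\[
  F\colon\Ch(\Gamma\otimes_kA)\rightleftarrows\Gr(\Lambda\otimes_kA):\!G
\]
which descend to mutually quasi-inverse triangulated equivalences between $\sfD(\Gamma\otimes_kA)$ and $\sfD_Q(A)$. The object $T\otimes_kA$ of $\sfD_Q(A)$ corresponds to $\Gamma\otimes_kA$, so it is a tilting object with endomorphism ring $\Gamma\otimes_kA$.
\end{ThmIntro}

The proof in \cite{GHJS} combines a base change calculation with three theorems: Yamaura's tilting theorem \cite[thm.\ 3.3]{Yamaura}, the compact generation of $\sfD_Q(A)$ by stalk objects \cite[thm.\ D]{HJ-tams}, and Keller's recognition theorem for algebraic triangulated categories \cite[sec.\ 4.3]{Keller}. Jasso's proof \cite{Jasso} has the same three inputs. It shows, far more generally, that equivalences of differential graded enhancements over $k$ extend to every $A$. Slaftsos \cite{Slaftsos} recovers equivalences of this kind from silting objects, and passes from $k$ to $A$ by Jasso's results.

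We quote none of these theorems. The two categories to be compared are localizations of abelian categories, and in both cases one can forget the action of $A$ when deciding whether a morphism is to be inverted. So it is enough to find, for $A=k$, an adjunction between the abelian categories which respects these classes of morphisms and has its unit and counit in them. Functoriality then carries any action of $A$ along. We obtain the adjunction from a complete resolution on which $\Gamma$ acts, and exactness reduces the study of its unit to complexes with one term. In particular, we never compute a morphism space in $\sfD_Q(A)$, and the tilting property is a consequence of the equivalence.

Several ingredients have been seen before. Yamaura \cite[sec.\ 3]{Yamaura} treats finite dimensional modules with $A=k$, including a direct construction of the equivalence in that case. The passage to the non-projective part of $T$, the degree argument in Lemma \ref{lem:U}, and the induction in Lemma \ref{lem:detect} are adapted from that paper, and we give them in full. The crossing projectives used below are close to the boundary vertices of \cite{Slaftsos}. Taking Hom out of a complete resolution is also how Keller's theorem is proved, and the use of bimodules which are projective on either side is modelled on Brou\'e's stable equivalences of Morita type \cite{Broue}. What we add is the exact adjunction on all modules and all complexes, and the resulting proof for arbitrary $A$.

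Section \ref{sec:prelim} recalls the definitions, Section \ref{sec:proof} contains the proof of Theorem \ref{thm:A}, and Section \ref{sec:examples} illustrates the construction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded modules}

The setting of the introduction is in force throughout. Modules are right modules unless we say otherwise, complexes are indexed cohomologically, $\otimes$ means $\otimes_k$, and $(-)^*$ is the graded $k$-dual. For a graded module $M$ we put $M(i)_j=M_{i+j}$ and $M_{\leq0}=M/M_{>0}$. The symbols $\Hom$, $\End$, and $\Ext$ without subscript refer to $\Gr\Lambda$.

Projectives and injectives coincide in $\Gr\Lambda$. The stable category $\sGr\Lambda$, whose morphism spaces we denote by $\sHom$, is therefore triangulated \cite[sec.\ I.2]{Happel}. Short exact sequences give triangles, and $\Ext^n(M,X)=\sHom(M,\Sigma^nX)$ for $n>0$. By Baer's criterion and induction on length,
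\begin{equation}\label{eq:baer}
  X\text{ is projective}\iff\Ext^1(S,X)=0\text{ for all simple }S\in\Gr\Lambda.
\end{equation}

A \emph{complete resolution} of a finite dimensional $M\in\Gr\Lambda$ is an acyclic complex $L$ of finite dimensional graded projectives with $\Coker(L^{-1}\to L^0)=M$. For all $X\in\Gr\Lambda$ and $n\in\ZZ$ there is the usual natural isomorphism
\begin{equation}\label{eq:tate}
  \HH^n\Hom(L,X)\cong\sHom(M,\Sigma^nX).
\end{equation}
For $n=0$ it matches a map $M\to X$ with the composite $L^0\to M\to X$.

\subsection{Change of base}\label{ssec:base}

Let $A$ be a $k$-algebra. An \emph{action} of $A$ on an object $X$ of a $k$-linear category is an algebra map from $A^{\op}$ to the endomorphism algebra of $X$. The objects with an action in $\Gr\Lambda$ form the category $\Gr(\Lambda\otimes A)$, and those in $\Ch(\Gamma)$ form $\Ch(\Gamma\otimes A)$.

A $k$-linear functor takes actions to actions, and the components of a natural transformation commute with them. Hence a $k$-linear adjunction or equivalence lifts to objects with an action, with the same underlying functors, unit, and counit. For example, the equivalence $X\mapsto\Hom(-,X)|_Q$ from $\Gr\Lambda$ to $\Modu Q$ lifts to identify $\Gr(\Lambda\otimes A)$ with the category of $k$-linear functors $Q^{\op}\to\Modu A$.

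\subsection{The $Q$-shaped derived category}\label{ssec:DQ}

With this identification, the construction of $\sfD_Q(A)$ reads as follows; see \cite[thms.\ 6.5 and 7.2]{HJ-jlms} or \cite[0.1]{HJ-intro}.
\begin{itemize}
\setlength\itemsep{4pt}
\item A morphism $f$ in $\Gr(\Lambda\otimes A)$ is a \emph{weak equivalence} if $\Ext^n(S,f)$ is bijective for all simple $S\in\Gr\Lambda$ and all $n>0$. Inverting the weak equivalences gives $\sfD_Q(A)$.
\item Let $\mathscr E\subseteq\Gr(\Lambda\otimes A)$ consist of the objects whose underlying $\Lambda$-module satisfies the conditions in \eqref{eq:baer}. Its left $\Ext^1$-perpendicular ${}^{\perp}\mathscr E$ in $\Gr(\Lambda\otimes A)$ is a Frobenius category whose projective-injectives are the graded projective $\Lambda\otimes A$-modules. The inclusion induces an equivalence from the stable category of ${}^{\perp}\mathscr E$ to $\sfD_Q(A)$, and this defines the triangulation.
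\end{itemize}
This is all we need from the general theory. Note that
\begin{equation}\label{eq:weq}
  f\text{ is a weak equivalence}\iff f\text{ is invertible in }\sGr\Lambda.
\end{equation}
Indeed, if $\Ext^1(S,f)$ and $\Ext^2(S,f)$ are bijective for all simple $S$, then the cone of $f$ in $\sGr\Lambda$ is zero by \eqref{eq:baer}. The converse is clear.

\section{The equivalence}\label{sec:proof}

The algebra $A$ does not appear until Section \ref{ssec:tilting}.

\subsection{Two lemmas on graded modules}

Call $q\in Q$ \emph{crossing} if $q_{\leq0}\neq0$ and $q_{>0}\neq0$. Decompose $\bigoplus_{i=0}^{\ell-1}\Lambda(i)$ into indecomposables, let $P$ be the sum of the crossing summands, and set
\[
  U=P_{\leq0}.
\]
The other summands are concentrated in degrees $\leq0$, so $T$ is the direct sum of $U$ and a projective module. In particular $\Gamma=\sHom(U,U)$. Since $\Lambda(i)$ lives in degrees $-i,\ldots,\ell-i$, it can have a crossing summand only if $0\leq i<\ell$. Thus every crossing $q$ is isomorphic to a summand of $P$.

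\begin{lem}\label{lem:U}
We have $\End(U)=\Gamma$, and $U$ is projective as a left $\Gamma$-module. For every $\Gamma$-module $V$ the map
\[
  V\to\sHom(U,V\otimes_\Gamma U),\qquad v\mapsto(u\mapsto v\otimes u),
\]
is bijective, and $\sHom(U,\Sigma^n(V\otimes_\Gamma U))=0$ for $n\neq0$.
\end{lem}

\begin{proof}
For $q\in Q$ we have $\Hom(q,U)=\Hom(q_{\leq0},U)$, and we claim that this vanishes unless $q$ is crossing. Only the case $q_{>0}=0$ needs an argument. An indecomposable injective has a simple socle, which lies in its highest degree. So the socle of $P$ lies in positive degrees, and every map $q\to P$ is zero. As every map $q\to U$ lifts to $P$, the claim follows.

Resolve $P_{>0}$ by finite dimensional projectives concentrated in degrees $>0$, and coresolve $U$ by finite dimensional injectives concentrated in degrees $\leq0$. Both are possible because $\Lambda$ is non-negatively graded. Splicing with $0\to P_{>0}\to P\to U\to0$ gives a complete resolution $L$ of $U$ in which $L^0=P$ and no other term has a crossing summand. By the claim, the complex $\Hom(L,U)$ consists of the single term $\Hom(P,U)=\End(U)$ in degree $0$. Hence $\End(U)=\Gamma$ by \eqref{eq:tate}. The terms of $L$ are finitely generated projective, so the canonical map
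\[
  V=V\otimes_\Gamma\Hom(L,U)\longrightarrow\Hom(L,V\otimes_\Gamma U)
\]
is an isomorphism of complexes, and \eqref{eq:tate} gives the statements about $V$.

Finally, the left $\Gamma$-module $U=\bigoplus_j\Hom(\Lambda(j),U)$ is a sum of modules $\Hom(q_{\leq0},U)$ with $q$ crossing. These are projective because $q_{\leq0}$ is a summand of $U$.
\end{proof}

\begin{lem}\label{lem:detect}
If $X\in\Gr\Lambda$ satisfies $\sHom(U,\Sigma^nX)=0$ for all $n\in\ZZ$, then $X$ is projective.
\end{lem}

\begin{proof}
Let $\mathscr C$ be the class of finite dimensional $M\in\Gr\Lambda$ with $\sHom(M,\Sigma^nX)=0$ for all $n$. It is closed under summands and has the two-out-of-three property for short exact sequences. It contains the finite dimensional projective-injectives and $T$, and therefore $\Lambda(i)_{\leq0}$ for all $i\geq0$.

Call $d\in\ZZ$ \emph{good} if $\mathscr C$ contains all finite dimensional modules concentrated in degree $d$. These are just $\Lambda_0$-modules, and they have finite projective and injective resolutions over $\Lambda_0$. So $d$ is good as soon as $\mathscr C$ contains $\Lambda_0(-d)$ or $\Lambda_0^*(-d)$. Moreover, a finite dimensional module living in good degrees belongs to $\mathscr C$, as one sees by filtering it by degree.

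For $d\leq0$ the kernel of $\Lambda(-d)_{\leq0}\twoheadrightarrow\Lambda_0(-d)$ lives in degrees $j$ with $d<j\leq0$. By descending induction all $d\leq0$ are good. For $d>0$ the cokernel of $\Lambda_0^*(-d)\hookrightarrow\Lambda^*(-d)$ lives in degrees $<d$. By ascending induction all $d>0$ are good. Thus $\mathscr C$ contains the simple modules, and \eqref{eq:baer} applies.
\end{proof}

\subsection{The adjunction}

We need a complete resolution of $U$ on which $\Gamma$ acts. Let $M$ be a finite dimensional graded $\Gamma$-$\Lambda$-bimodule which is projective over $\Gamma$. The action of $\Lambda$ gives bimodule maps
\[
  M\otimes\Lambda\twoheadrightarrow M
  \qquad\text{and}\qquad
  M\hookrightarrow\Hom_k(\Lambda,M)=M\otimes\Lambda^*,
\]
where $\Gamma$ acts on the first tensor factor and $\Lambda$ on the second. They are split over $\Gamma$, by $m\mapsto m\otimes1$ and by evaluation at $1$. So the kernel of the first and the cokernel of the second are again projective over $\Gamma$. Starting from $M=U$ and iterating in both directions, we obtain a complex of bimodules $W$ which is a complete resolution of $U$ over $\Lambda$ and has the following properties.
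\begin{itemize}
\setlength\itemsep{4pt}
\item[(W1)] Over $\Gamma$, the complex $W$ is contractible and has projective terms.
\item[(W2)] $V\otimes_\Gamma W^n$ is projective over $\Lambda$ for every $\Gamma$-module $V$ and every $n$.
\end{itemize}
Define $F\colon\Ch(\Gamma)\to\Gr\Lambda$ and $G\colon\Gr\Lambda\to\Ch(\Gamma)$ by
\[
  FY=\Coker\big((Y\otimes_\Gamma W)^{-1}\to(Y\otimes_\Gamma W)^0\big),
  \qquad
  GX=\Hom(W,X).
\]
A map $FY\to X$ is the same as a chain map from $Y\otimes_\Gamma W$ to $X$, placed in degree $0$, and hence the same as a chain map $Y\to GX$. So $F$ is left adjoint to $G$. Let $\eta$ be the unit and $\varepsilon$ the counit.

The functor $G$ is exact because the $W^n$ are projective over $\Lambda$. By (W1), the functor $-\otimes_\Gamma W$ is exact and its values are acyclic. Therefore the cokernel $FY$ is also the kernel of $(Y\otimes_\Gamma W)^1\to(Y\otimes_\Gamma W)^2$, and $F$ is both right and left exact.

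\begin{prop}\label{prop:adjunction}
The adjunction has the following properties.
\begin{itemize}
\item[(1)] A morphism $f$ in $\Gr\Lambda$ is a weak equivalence if and only if $Gf$ is a quasi-isomorphism.
\item[(2)] The unit $\eta_Y\colon Y\to GFY$ is a quasi-isomorphism for every $Y$.
\item[(3)] The counit $\varepsilon_X\colon FGX\to X$ is a weak equivalence for every $X$, and $F$ sends quasi-isomorphisms to weak equivalences.
\end{itemize}
\end{prop}

\begin{proof}
(1) By \eqref{eq:tate} we have $\HH^nG\cong\sHom(U,\Sigma^n-)$. So $Gf$ is a quasi-isomorphism if and only if the cone $C$ of $f$ in $\sGr\Lambda$ satisfies $\sHom(U,\Sigma^nC)=0$ for all $n$. By Lemma \ref{lem:detect} this means that $C$ is zero in $\sGr\Lambda$. Now use \eqref{eq:weq}.

(2) Let $\mathscr Y$ be the class of complexes $Y$ for which $\eta_Y$ is a quasi-isomorphism. Since $GF$ is exact, $\mathscr Y$ has the two-out-of-three property for short exact sequences. Since $F$ is a left adjoint and the $W^n$ are finitely generated projective, $GF$ preserves filtered colimits, and so $\mathscr Y$ is closed under them.

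Let $V$ be a $\Gamma$-module, placed in degree $0$. Then $FV=V\otimes_\Gamma U$ and $\HH^0(\eta_V)$ is the map in Lemma \ref{lem:U}. That lemma says exactly that $V\in\mathscr Y$.

Next let $D$ be the complex $V\xrightarrow{\id}V$ in degrees $n$ and $n+1$. Chain maps $D\to GX$ are $\Gamma$-linear maps $V\to\Hom(W^{-n},X)$, so $FD\cong V\otimes_\Gamma W^{-n}$. This is projective by (W2). Thus $D$ and $GFD$ are both acyclic, and $D\in\mathscr Y$.

By two-out-of-three, $\mathscr Y$ now contains every module placed in any single degree, and then every bounded complex. An arbitrary complex $(Y,\partial)$ is the increasing union of its bounded subcomplexes
\[
  0\to Y^{-m}\to\cdots\to Y^{m-1}\to\Ker\partial^m\to0,\qquad m\geq1,
\]
so it lies in $\mathscr Y$ too.

(3) We have $G\varepsilon_X\circ\eta_{GX}=\id$, and $GFg\circ\eta_Y=\eta_{Y'}\circ g$ for $g\colon Y\to Y'$. By (2), $G\varepsilon_X$ is a quasi-isomorphism, and so is $GFg$ whenever $g$ is. Apply (1).
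\end{proof}

\subsection{Tilting}\label{ssec:tilting}

Recall that a \emph{tilting object} of a triangulated category with coproducts is a compact generator $E$ admitting no non-zero morphism to $\Sigma^nE$ for $n\neq0$. Any ring is a tilting object of its own derived category.

\begin{thm}\label{thm:tilting}
For every $k$-algebra $A$, the functors $F$ and $G$ lift to an adjoint pair of exact functors between $\Ch(\Gamma\otimes A)$ and $\Gr(\Lambda\otimes A)$, and these induce mutually quasi-inverse triangulated equivalences
\[
  \sfD(\Gamma\otimes A)\cong\sfD_Q(A).
\]
The object $T\otimes A$ corresponds to $\Gamma\otimes A$. Hence it is a tilting object of $\sfD_Q(A)$ with endomorphism ring $\Gamma\otimes A$.
\end{thm}

\begin{proof}
The adjunction lifts by Section \ref{ssec:base}. Exactness, quasi-isomorphisms, and weak equivalences are all tested after forgetting $A$, so the lifted functors are exact and Proposition \ref{prop:adjunction} holds for them. They therefore descend to the localizations, where $\eta$ and $\varepsilon$ become isomorphisms. This gives the equivalence.

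To see that it is triangulated, note that $G$ takes each conflation in ${}^{\perp}\mathscr E$ to a short exact sequence of complexes, and hence to a triangle in $\sfD(\Gamma\otimes A)$. In a conflation $X\to I\to\Sigma X$ defining the suspension, $I$ is projective over $\Lambda\otimes A$ and so over $\Lambda$. Thus $GI$ is acyclic and the connecting morphism $G\Sigma X\to\Sigma GX$ is invertible. Naturality of connecting morphisms shows that these isomorphisms are natural in $X$ and make $G$ a triangulated functor. Its quasi-inverse $F$ is then triangulated as well.

Finally, $F(\Gamma\otimes A)=U\otimes A$, and the split inclusion $U\otimes A\to T\otimes A$ is a weak equivalence because its cokernel is projective.
\end{proof}

\begin{rem}
The global dimension of $\Lambda_0$ was used only in Lemma \ref{lem:detect}. That $k$ is algebraically closed serves only to place $Q$ in the framework of \cite{HJ-jlms}; the two lemmas and Proposition \ref{prop:adjunction} hold over any field.
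\end{rem}

\section{Examples}\label{sec:examples}

Since $P$ is projective and generated in degrees $\leq0$, truncation gives an isomorphism $\End(P)\cong\End(U)=\Gamma$. So $\Gamma$ can be read off from the crossing objects of $Q$.

\subsection{$N$-complexes}

Take $\Lambda=k[x]/(x^N)$, where $N\geq2$ and $x$ has degree $1$, so that graded $\Lambda\otimes A$-modules are $N$-complexes of $A$-modules. The crossing objects are $\Lambda(0),\ldots,\Lambda(N-2)$. Hence $U=T$, and $\Gamma$ is the algebra $T_{N-1}(k)$ of triangular matrices of size $N-1$. Theorem \ref{thm:tilting} becomes the equivalence $\sfD_N(A)\cong\sfD(T_{N-1}(A))$ of \cite{IKM}. A module over $T_{N-1}(A)$ is a sequence of $A$-modules $V_{2-N}\to\cdots\to V_0$, and $F$ turns it into an $N$-complex by adding zeros on both sides.

For $N=2$ we have $\Gamma=k$, and the complete resolution with $W^n=\Lambda(n)$ and differential $x$ satisfies (W1) and (W2). With this choice $(GX)^n=X_n$. Up to the signs of the differentials, $G$ is then the usual identification of graded $A[x]/(x^2)$-modules with complexes.

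\subsection{The mesh category of type $A_2$}

Let $\Lambda$ be given by the quiver $1\rightleftarrows2$ modulo all paths of length two, with one arrow in degree $0$ and the other in degree $1$. One indecomposable summand of $\Lambda$ is concentrated in degree $0$ and the other is crossing. So $T=\Lambda_0$ has a three dimensional endomorphism algebra in $\Gr\Lambda$, whereas $U$ is simple and $\Gamma=k$. This shows why Lemma \ref{lem:U} is stated for $U$ rather than $T$. The theorem gives $\sfD_Q(A)\cong\sfD(A)$, in agreement with \cite[sec.\ 4.1]{GHJS}.

\end{document}
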